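\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{\mathcal H}
\newcommand{\HD}{\mathcal D}
\newcommand{\HM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\DD}{\mathscr D}
\newcommand{\z}{\mathbf z}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[De Branges--Rovnyak spaces that are Dirichlet spaces]{A Muckenhoupt characterization of the de Branges--Rovnyak spaces that are Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

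\begin{abstract}
We determine all de Branges--Rovnyak spaces $\HH(b)$ that are weighted Dirichlet spaces, with no restriction on the weight or on the order of the derivative. They are those for which $b$ and its mate form a Corona pair and $1-|b|^2$ is a Muckenhoupt $A_\infty$ weight. For each order we find the exact class of symbols and an explicit norm. The same class is obtained if one allows arbitrary norms made of divided differences, or only asks that membership in $\HH(b)$ depend on the size of a derivative. In the opposite direction, we characterize by a packing condition the measures $\mu$ for which $\HD(\mu)$ is a de Branges--Rovnyak space.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to find all the de Branges--Rovnyak spaces that are Dirichlet spaces. The space $\HH(b)$, where $b$ lies in the closed unit ball $H^\infty_1$ of $H^\infty$, is defined through its reproducing kernel, and it is usually hard to decide whether a given function belongs to it. For a Dirichlet space
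\[
\HD^n_\nu=\Bigl\{f\in H^2:\int_\D|f^{(n)}|^2\,d\nu<\infty\Bigr\},
\]
where $n\ge1$ and $\nu$ is a finite positive measure on the unit disk $\D$, one only has to estimate an integral. This explains the interest in the question that gives its title to the paper \cite{CR13} of Costara and Ransford.

\begin{question}\label{Q}
Which de Branges--Rovnyak spaces are Dirichlet spaces, and vice versa?
\end{question}

Since Dirichlet spaces contain the polynomials, only non-extreme $b$ can occur. Such a $b$ has a \emph{Pythagorean mate}: the outer function $a$ with $a(0)>0$ and $|a|^2=1-|b|^2$ on the unit circle $\T$. One calls $(b,a)$ a \emph{Corona pair} if $\inf_\D(|a|+|b|)>0$.

Most of the work on Question \ref{Q} concerns the spaces $\HD(\mu)$ of Richter \cite{Ri91} and Aleman \cite{Al93}, in which $n=1$ and the weight is harmonic or superharmonic. Sarason \cite{Sa97} found the first example, with $\mu$ a point mass. The cases with equal norms were classified in \cite{CGR10,EKKMR16}. Equivalent norms were treated for rational $b$ in \cite{CR13}, for finitely supported $\mu$ in \cite{DPT25}, and for symbols built from one-component inner functions in \cite{BDHM25}. For higher derivatives, rational symbols were studied in \cite{LGR21,LMNS23}.

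Recently, Bellavita, Dellepiane and Luo \cite{BDL26} proved that, for $\mu$ on $\T$, one has $\HH(b)=\HD(\mu)$ exactly when $(b,a)$ is a Corona pair and
\begin{equation}\label{eq:BDL}
|a|^2(1+V_\mu)\asymp1\ \text{ on }\D,\qquad\text{where}\quad V_\mu(\lambda)=\int\frac{d\mu(z)}{|1-\bar\lambda z|^2}.
\end{equation}
Luo \cite{Luo26} extended this to measures on $\cD$. These theorems test a given pair $(b,\mu)$. They do not give a condition on $b$ alone, or on the masses of $\mu$ alone, and their proofs depend on the local Dirichlet integral, which is not available for general weights.

We answer Question \ref{Q} for all weights and all orders. For an arc $I\subseteq\T$, let $|I|=m(I)$ be its normalized length, and let $\DD(I)$ consist of $I$ and all the arcs obtained from it by repeated bisection. For a weight $w$, put $w(I)=\int_Iw\,dm$. We write $w\in\W_n$ if $w$ belongs to the Muckenhoupt class $A_\infty$ and
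\begin{equation}\label{eq:Wn}
\sum_{J\in\DD(I)}\frac{|J|^{2n+2}}{w(J)}\le C\,\frac{|I|^{2n+2}}{w(I)}\qquad\text{for every arc }I.
\end{equation}

\begin{theorem}\label{T:1}
Let $b\in H^\infty_1$ be non-extreme and let $n\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] If $f\in\HH(b)$, $g$ is analytic and $|g^{(n)}|\le|f^{(n)}|$ on $\D$, then $g\in\HH(b)$.
\item[(ii)] $(b,a)$ is a Corona pair and $1-|b|^2\in\W_n$.
\item[(iii)] $\HH(b)$ consists of the analytic functions $f$ on $\D$ for which
\begin{equation}\label{eq:norm}
\sum_{k<n}|f^{(k)}(0)|^2+\int_\D|f^{(n)}(z)|^2\,\frac{(1-|z|^2)^{2n-1}}{|a(z)|^2}\,dA(z)
\end{equation}
is finite, and \eqref{eq:norm} is comparable to $\|f\|_{\HH(b)}^2$.
\end{enumerate}
\end{theorem}

Every space $\HD^n_\nu$ has property (i). Thus, if $\HH(b)$ has any description by the size of $f^{(n)}$, it has the description \eqref{eq:norm}.

There are also Dirichlet norms for which (i) is not apparent: they may mix several derivatives, charge the boundary, or be given by a double integral of Douglas type. Our second theorem covers all of these. Let $\ZZ_n$ be the disjoint union of $\cD,\cD{}^2,\dots,\cD{}^{n+1}$. For $\z=(z_0,\dots,z_k)\in\ZZ_n$, let $f[\z]$ be the divided difference of $f$ at these nodes. Repetitions are allowed, so that $f[z,\dots,z]=f^{(k)}(z)/k!$.

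\begin{theorem}\label{T:2}
Let $b\in H^\infty_1$ be non-extreme and let $n\ge1$. The conditions of Theorem \ref{T:1} hold if and only if there is a finite positive Borel measure $\tau$ on $\ZZ_n$ such that
\begin{equation}\label{eq:tau}
\|p\|_{\HH(b)}^2\asymp\int_{\ZZ_n}|p[\z]|^2\,d\tau(\z)\qquad\text{for all polynomials }p.
\end{equation}
\end{theorem}

When the order is not prescribed, \eqref{eq:Wn} disappears.

\begin{corollary}\label{C:Ainf}
Let $b\in H^\infty_1$. Then $\HH(b)=\HD^n_\nu$ for some $n$ and $\nu$ if and only if $b$ is non-extreme, $(b,a)$ is a Corona pair and $1-|b|^2\in A_\infty$.
\end{corollary}

The case of order zero is classical. Sarason \cite{Sa86} proved that all of $H^\infty$ multiplies a non-extreme $\HH(b)$ exactly when $(b,a)$ is a Corona pair and $|a|^2\in A_2$, and then $\HH(b)=aH^2$. Equivalent $L^2$ norms on $\HH(b)$ were studied in \cite{BFGHR15}.

For the other half of Question \ref{Q}, Corollary \ref{C:nu} decides when a given $\HD^n_\nu$ equals a given $\HH(b)$. For the spaces $\HD(\mu)$ we obtain a geometric criterion. If $\zeta_I$ is the midpoint of $I$, put $\lambda_I=(1-|I|)\zeta_I$ and $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r\le1\}$.

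\begin{theorem}\label{T:3}
Let $\mu\ne0$ be a finite positive Borel measure on $\cD$. Then $\HD(\mu)$ is a de Branges--Rovnyak space if and only if
\begin{equation}\label{eq:pack}
\sum_{J\in\DD(I)}\frac{\mu(S(J))}{|J|\,V_\mu(\lambda_J)}\le C|I|\qquad\text{for every arc }I.
\end{equation}
In that case, $\HD(\mu)=\HH(b)$ exactly when $b$ is non-extreme, $(b,a)$ is a Corona pair and $1-|b|^2\asymp1/V_\mu$ almost everywhere on $\T$.
\end{theorem}

It follows, for instance, that a closed set $E\subseteq\T$ is porous if and only if every measure on $E$ gives a de Branges--Rovnyak space. The proof of Theorem \ref{T:3} touches on work of Ivrii and Nicolau \cite{IN24}, see Remark \ref{R:IN}.

The sufficiency of (ii) in Theorem \ref{T:1} follows by duality from theorems of Aleman--Pel\'aez and B\'ekoll\'e. The main work is the necessity, where no regularity of the norm is known in advance. There we use one lemma of \cite{BDL26}, recalled as Lemma \ref{L:BDL}.

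Section \ref{S:pre} collects the background. Theorems \ref{T:1}, \ref{T:2} and \ref{T:3} are proved in Sections \ref{S:1}, \ref{S:2} and \ref{S:3}. Section \ref{S:further} contains the proof of Corollary \ref{C:Ainf} and the criterion for a prescribed weight, and Section \ref{S:ex} applies Theorem \ref{T:3} to some classes of measures.

\section{Preliminaries}\label{S:pre}

We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H^2$, $P_+$ for the Riesz projection, $T_g$ for Toeplitz operators, $dA$ for normalized area, and $c_\lambda(z)=(1-\bar\lambda z)^{-1}$. Implied constants may depend on $n$ and on the spaces under discussion, but not on arcs, points or test functions. We refer to \cite{Ga07} for $BMO$, Carleson measures and interpolation.

\subsection{De Branges--Rovnyak spaces}
The space $\HH(b)$ has reproducing kernel $k^b_\lambda=(1-\overline{b(\lambda)}b)c_\lambda$, and we denote its norm by $\|\cdot\|_b$. It contains all polynomials if and only if $b$ is non-extreme, that is, $\log(1-|b|^2)\in L^1(m)$. In that case we set
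\[
w=1-|b|^2=|a|^2\ \text{ on }\T,\qquad \phi=b/a,\qquad U=1+|\phi|^2\ \text{ on }\D.
\]
The following facts are in \cite{Sa94,FM16}. The span of the kernels $c_\lambda$ is dense in $\HH(b)$. For $g\in H^\infty$, the operator $T_{\bar g}$ acts on $\HH(b)$ with norm at most $\|g\|_\infty$. The space $\HM(\bar a)=T_{\bar a}H^2$, with the range norm, is contractively contained in $\HH(b)$, and it equals $\HH(b)$ if $(b,a)$ is a Corona pair. Since $P_+(gw)=T_{\bar a}P_+(ga)$, we have
\begin{equation}\label{eq:cauchy}
\|P_+(gw)\|_b^2\le\int_\T|g|^2w\,dm,\qquad g\in L^\infty(m).
\end{equation}
Since $a$ is outer, a function $f\in H^2$ lies in $\HM(\bar a)$ if and only if
\begin{equation}\label{eq:dual}
|\langle f,p\rangle|\le C\|ap\|_2\qquad\text{for all polynomials }p,
\end{equation}
and the best $C$ is its norm. If $f$ is analytic near $\cD$, then by \cite[Theorem 4.1]{CGR10}
\begin{equation}\label{eq:coef}
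\|f\|_b^2=\|f\|_2^2+\sum_{i\ge0}\Bigl|\sum_{j\ge0}\overline{\hat\phi(j)}\hat f(i+j)\Bigr|^2 .
\end{equation}
In particular $\|z^j\|_b$ grows subexponentially, so the Taylor series of such an $f$ converges in $\HH(b)$, and
\begin{equation}\label{eq:ker}
\|c_\lambda\|_b^2=\frac{U(\lambda)}{1-|\lambda|^2}.
\end{equation}

\begin{lemma}[{\cite[Lemma 3.1]{BDL26}}]\label{L:BDL}
If $U$ is bounded on $\{z\in\D:|b(z)|<\delta\}$ for some $\delta>0$, then $(b,a)$ is a Corona pair.
\end{lemma}

\subsection{Arcs and weights}
Arcs are half-open, $\DD_j(I)$ is the set of $J\in\DD(I)$ with $|J|=2^{-j}|I|$, and $\av{u}_I$ is the mean of $u$ over $I$. Every point of $\D$ is of the form $\lambda_I$. We have
\begin{equation}\label{eq:geo}
|I|\le|1-\bar\lambda_Iz|\asymp|I|+|\xi-z|,\qquad\xi\in I,\ z\in\cD .
\end{equation}
For $J\in\DD(I)$ and $z\in\cD$ it follows that
\begin{equation}\label{eq:x}
x_J(z):=\frac{|J|\,|1-\bar\lambda_Iz|}{|I|\,|1-\bar\lambda_Jz|}\lesssim\frac{|J|}{|I|}+\frac{|J|}{|1-\bar\lambda_Jz|},\qquad\sum_{J\in\DD_j(I)}x_J(z)^2\lesssim1 .
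\end{equation}
The second estimate follows from the first, because $\int_\T t\,(t+|\xi-z|)^{-2}dm(\xi)\lesssim1$ for $t>0$.

A weight $w$ is in $A_\infty$ if $\av w_I\lesssim\exp\av{\log w}_I$ for all arcs $I$. Then $w\in A_p$ for some $p<\infty$, $\log w\in BMO$, and there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:eta}
E\subseteq I,\quad w(E)\le\eta\,w(I)\quad\Longrightarrow\quad|E|\le|I|/2 ;
\end{equation}
see \cite[Chapter 7]{Gr14}. The next lemma is a standard property of Bloch functions.

\begin{lemma}\label{L:bloch}
If $\log a$ is a Bloch function, then $|a(\lambda_I)|^2\asymp\exp\av{\log w}_I$. In particular, if $w\in A_\infty$, then $\log a\in BMOA$ and $|a(\lambda_I)|^2\asymp\av w_I$.
\end{lemma}

\begin{proof}
We may assume $|I|\le1/2$. Put $F=\log a$ and apply Cauchy's theorem to $(F(z)-F(\lambda_I))/z$ on $S(I)\cap\{|z|\le r\}$. On the three sides other than $rI$ we have $|F(z)-F(\lambda_I)|\lesssim1+\log\frac{|I|}{1-|z|}$. Hence $|\av{F(r\,\cdot)}_I-F(\lambda_I)|\lesssim1$. Now take real parts and let $r\to1$. The last assertion follows from Jensen's inequality and the inclusion of $BMOA$ in the Bloch space.
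\end{proof}

Both necessity proofs pass through the following criterion.

\begin{lemma}\label{L:crit}
Suppose that
\begin{enumerate}
\item[(a)] $U$ is bounded on $\{|b|<\delta\}$ for some $\delta>0$;
\item[(b)] $U(\lambda)\asymp U(\lambda')$ whenever $|\lambda-\lambda'|\le(1-|\lambda|)/2$;
\item[(c)] $\av w_I\,U(\lambda_I)\lesssim1$ for all arcs $I$.
\end{enumerate}
Then $(b,a)$ is a Corona pair, $w\in A_\infty$, and $U(\lambda_I)\asymp|a(\lambda_I)|^{-2}\asymp1/\av w_I$.
\end{lemma}

\begin{proof}
By (a) and Lemma \ref{L:BDL}, $(b,a)$ is a Corona pair, so $U\asymp|a|^{-2}$. By (b) and the gradient estimate for harmonic functions, $\log a$ is a Bloch function. Then (c) and Lemma \ref{L:bloch} give $\av w_I\lesssim|a(\lambda_I)|^2\asymp\exp\av{\log w}_I\le\av w_I$.
\end{proof}

Finally, we state the two theorems on which the sufficiency rests. The first is related to the weighted square function inequalities of Gundy and Wheeden \cite{GW74}.

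\begin{theorem}[Aleman--Pel\'aez \cite{AP12}; see also {\cite[Theorem 1.1]{LM19}}]\label{T:AP}
Let $F\in BMOA$, with $e^F\in H^2$ and $|e^F|^2\in A_\infty$. Then the operator $h\mapsto h-\int_0^zhF'$ is invertible on $H^2$.
\end{theorem}

\begin{theorem}[B\'ekoll\'e \cite{Be82}]\label{T:Be}
Let $d\sigma=(n+1)(1-|z|^2)^n\,dA$, and let $v$ be a weight on $\D$ such that
\[
\int_{S(I)}v\,d\sigma\int_{S(I)}v^{-1}\,d\sigma\lesssim|I|^{2n+4}\qquad\text{for all arcs }I.
\]
Then the Bergman projection $P_\sigma G(z)=\int G(\lambda)(1-\bar\lambda z)^{-n-2}d\sigma(\lambda)$ is bounded on $L^2(v\,d\sigma)$ and on $L^2(v^{-1}d\sigma)$.
\end{theorem}

\section{Proof of Theorem \ref{T:1}}\label{S:1}

It is clear that (iii) implies (i).

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
We have $\HH(b)=\HM(\bar a)$. Put $v=|a|^2(1-|z|^2)^{1-n}$. Split $S(I)\cap\D$ into the sets $S(J)\cap\{1-|z|>|J|/2\}$, $J\in\DD(I)$. On each of them $|a|^2\asymp\av w_J$, by Lemma \ref{L:bloch}. Hence
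\[
\int_{S(I)}v\,d\sigma\asymp\sum_{J\in\DD(I)}|J|^2w(J)\asymp|I|^2w(I),\qquad\int_{S(I)}v^{-1}d\sigma\asymp\sum_{J\in\DD(I)}\frac{|J|^{2n+2}}{w(J)} .
\]
By \eqref{eq:Wn}, Theorem \ref{T:Be} applies.

The relation $(zp)'=z^nq$ is a bijection between polynomials $p$ divisible by $z^n$ and arbitrary polynomials $q$. Apply Theorem \ref{T:AP} with $F=\log a$ and $h=azp$. The function $h-\int_0^zhF'$ vanishes at $0$ and has derivative $az^nq$. The Littlewood--Paley formula therefore gives
\begin{equation}\label{eq:LP}
\|ap\|_2^2\asymp\int_\D|az^nq|^2(1-|z|^2)\,dA\asymp\int_\D|q|^2v\,d\sigma .
\end{equation}
Also, $\int|z|^{2i}d\sigma=i!\,(n+1)!/(i+n+1)!$ and $\hat q(j-n)=(j+1)\hat p(j)$. So for $f\in H^2$, where $f^{(n)}\in L^1(\sigma)$, we have
\begin{equation}\label{eq:pair}
\int_\D f^{(n)}\bar q\,d\sigma=(n+1)!\,\langle f,p\rangle .
\end{equation}

Let $f\in\HM(\bar a)$. By \eqref{eq:dual}, \eqref{eq:LP} and \eqref{eq:pair}, there is $G\in L^2(v^{-1}d\sigma)$, of norm $\lesssim\|f\|_b$, such that $\int f^{(n)}\bar q\,d\sigma=\int G\bar q\,d\sigma$ for all polynomials $q$. Comparing Taylor coefficients, we get $f^{(n)}=P_\sigma G$. By Theorem \ref{T:Be}, the quantity \eqref{eq:norm} is $\lesssim\|f\|_b^2$.

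Conversely, suppose that \eqref{eq:norm} is at most $1$. Then $f\in H^2$, as $|a|\le1$. By \eqref{eq:pair}, the Cauchy--Schwarz inequality and \eqref{eq:LP}, we have $|\langle f,p\rangle|\lesssim\|ap\|_2$ when $z^n$ divides $p$. The first $n$ coefficients of an arbitrary polynomial $p$ are $O(\|ap\|_2)$, since $a(0)\ne0$. So the estimate holds for all $p$, and \eqref{eq:dual} gives $f\in\HM(\bar a)$ with $\|f\|_b\lesssim1$.
\end{proof}

For the rest of the section we assume (i). Let $Y=\{f^{(n)}:f\in\HH(b)\}$, normed as the quotient of $\HH(b)$ by the polynomials of degree less than $n$. It is a reproducing kernel Hilbert space. For $g\in H^\infty$, the multiplication operator $M_g$ maps $Y$ into itself by (i), and two applications of the closed graph theorem give
\begin{equation}\label{eq:mult}
\|M_g\|\lesssim\|g\|_\infty .
\end{equation}
Put $e_\lambda=c_\lambda^{n+1}$, so that $c_\lambda^{(n)}=n!\,\bar\lambda^ne_\lambda$. The proof of the next lemma adapts an identity used by Stroethoff and Zheng \cite{SZ99} for Toeplitz products on the Bergman space.

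\begin{lemma}\label{L:point}
We have $\|e_\lambda\|_Y^2\asymp U(\lambda)/(1-|\lambda|)$ and
\begin{equation}\label{eq:point}
(1-|\lambda|)^{2n+1}U(\lambda)\,|h(\lambda)|^2\lesssim\|h\|_Y^2,\qquad h\in Y,\ \lambda\in\D .
\end{equation}
\end{lemma}

\begin{proof}
The contraction $T_{\bar z}^n$ annihilates polynomials of degree less than $n$ and maps $c_\lambda$ to $\bar\lambda^nc_\lambda$. Hence $|\lambda|^n\|c_\lambda\|_b\le\|c_\lambda^{(n)}\|_Y\le\|c_\lambda\|_b$. With \eqref{eq:ker}, this proves the first claim for $|\lambda|\ge1/2$. For $|\lambda|\le1/2$ both sides are comparable to $1$, by \eqref{eq:mult}.

For $g\in H^\infty$, the operator $T_{\bar g}$ preserves the polynomials of degree less than $n$. It therefore induces an operator $R_g$ on $Y$, with $\|R_g\|\le\|g\|_\infty$ and $R_ge_\omega=\overline{g(\omega)}e_\omega$ for $\omega\in\D\setminus\{0\}$. Let $\psi(z)=(\lambda-z)/(1-\bar\lambda z)$ and
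\[
\Pi=\sum_{j=0}^{n+1}(-1)^j\binom{n+1}jM_{\psi^j}R_{\psi^j}.
\]
Then $\|\Pi\|\lesssim1$ and
\[
\Pi e_\omega=\bigl(1-\overline{\psi(\omega)}\psi\bigr)^{n+1}e_\omega=(1-|\lambda|^2)^{n+1}e_\omega(\lambda)\,e_\lambda .
\]
These $e_\omega$ span a dense subspace of $Y$. So $\Pi h=(1-|\lambda|^2)^{n+1}h(\lambda)e_\lambda$ for every $h\in Y$, and \eqref{eq:point} follows on taking norms.
\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
We first check the hypotheses of Lemma \ref{L:crit}. Let $|\lambda|\ge1/2$ and $|b(\lambda)|<\delta:=2^{-2n-2}$. Cauchy's estimate for $bc_\lambda$ gives
\[
|(k^b_\lambda)^{(n)}(\lambda)|\ge\frac{n!\,|\lambda|^n}{(1-|\lambda|^2)^{n+1}}-\frac{n!\,\delta}{(1-|\lambda|)^{n+1}}\ge\frac{n!\,\delta}{(1-|\lambda|)^{n+1}} .
\]
Since $\|k^b_\lambda\|_b^2\le(1-|\lambda|)^{-1}$, \eqref{eq:point} yields $U(\lambda)\lesssim1$. This proves (a). If $|\lambda-\lambda'|\le(1-|\lambda|)/2$, then $|e_\lambda|\asymp|e_{\lambda'}|$ on $\D$, so (b) follows from \eqref{eq:mult} and Lemma \ref{L:point}. For (c), let $f=P_+(gw)$, where $|g|=1_I$ and the argument of $g$ makes the integrand in
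\[
f^{(n)}(\lambda_I)=n!\int_I\frac{\bar\zeta^ng(\zeta)w(\zeta)}{(1-\bar\zeta\lambda_I)^{n+1}}\,dm(\zeta)
\]
positive. Then $|f^{(n)}(\lambda_I)|\asymp w(I)|I|^{-n-1}$, and $\|f\|_b^2\le w(I)$ by \eqref{eq:cauchy}. Now \eqref{eq:point} gives (c). Thus the conclusions of Lemma \ref{L:crit} hold.

It remains to prove \eqref{eq:Wn}. Fix $I$ and build a family $\mathcal S\subseteq\DD(I)$ as follows. It contains $I$, and with each $L\in\mathcal S$ it contains the maximal $J\in\DD(L)$ such that $\av w_J<\eta\av w_L$. By \eqref{eq:eta}, these $J$ have total length at most $|L|/2$. So the separated points $\lambda_L$, $L\in\mathcal S$, satisfy Carleson's condition and form an interpolating sequence for $H^\infty$, with an absolute constant.

Let $\kappa_L$ be the normalized reproducing kernel of $Y$ at $\lambda_L$. Given signs $\epsilon_L$, choose $g$ with $g(\lambda_L)=\epsilon_L$ and $\|g\|_\infty\lesssim1$. For finite sums we have $\sum\alpha_L\kappa_L=M_g^*\sum\epsilon_L\alpha_L\kappa_L$. Averaging over the signs gives $\|\sum\alpha_L\kappa_L\|_Y^2\lesssim\sum|\alpha_L|^2$, and by duality $\sum|\langle h,\kappa_L\rangle_Y|^2\lesssim\|h\|_Y^2$. By \eqref{eq:point}, the squared norm of evaluation at $\lambda_L$ is $\lesssim w(L)|L|^{-2n-2}$. Therefore
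\[
\sum_{L\in\mathcal S}\frac{|L|^{2n+2}}{w(L)}\,|h(\lambda_L)|^2\lesssim\|h\|_Y^2,\qquad h\in Y.
\]
We apply this to $h=e_{\lambda_I}$, for which $|h(\lambda_L)|\asymp|I|^{-n-1}$ and $\|h\|_Y^2\asymp1/w(I)$. If $L$ is the smallest member of $\mathcal S$ containing $J\in\DD(I)$, then $\av w_J\ge\eta\av w_L$. Since $n\ge1$, we obtain
\[
\sum_{J\in\DD(I)}\frac{|J|^{2n+2}}{w(J)}\le\frac1\eta\sum_{L\in\mathcal S}\sum_{J\in\DD(L)}\frac{|J|^{2n+1}}{\av w_L}\lesssim\sum_{L\in\mathcal S}\frac{|L|^{2n+2}}{w(L)}\lesssim\frac{|I|^{2n+2}}{w(I)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:2}}\label{S:2}

If Theorem \ref{T:1}(iii) holds, then \eqref{eq:norm} has the form \eqref{eq:tau}, and the measure is finite because $z^n\in\HH(b)$. For the converse, we assume \eqref{eq:tau} throughout this section and write $\EE(f)=\int|f[\z]|^2d\tau$. By Taylor approximation, $\EE(f)\asymp\|f\|_b^2$ for every $f$ analytic near $\cD$. For $\z=(z_0,\dots,z_k)$ and $\lambda\ne0$,
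\begin{equation}\label{eq:cz}
c_\lambda[\z]=\frac{\bar\lambda^k}{\prod_i(1-\bar\lambda z_i)}=\frac{s}{\prod_i(s-z_i)},\qquad s=1/\bar\lambda .
\end{equation}
Together with \eqref{eq:ker}, this gives
\begin{equation}\label{eq:Psi}
\Psi(\lambda):=\int\frac{d\tau(\z)}{\prod_i|1-\bar\lambda z_i|^2}\asymp\frac{U(\lambda)}{1-|\lambda|},\qquad\lambda\in\D
\end{equation}
(for $|\lambda|\le1/2$ both sides are comparable to $1$). Hypothesis (b) of Lemma \ref{L:crit} follows at once. The natural test functions for (a) and (c) are not smooth up to $\T$, so we regularize them.

Write $f_r(z)=f(rz)$. For $0<r<1$, let $a^{[r]}$ be the outer function with $a^{[r]}(0)>0$ and $|a^{[r]}|^2=w^{[r]}:=(1+|\phi_r|^2)^{-1}$ on $\T$. It is the mate of $b^{[r]}=\phi_ra^{[r]}$, and $\HH(b^{[r]})=H^2$ with an equivalent norm.

\begin{lemma}\label{L:dil}
We have $\|f_r\|_b\le\|f\|_{b^{[r]}}$ for $f\in H^2$. As $r\to1$, $w^{[r]}\to w$ almost everywhere and $b^{[r]}\to b$ locally uniformly.
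\end{lemma}

\begin{proof}
For polynomials the inequality follows from \eqref{eq:coef}, since
\[
\sum_j\overline{\hat\phi(j)}\widehat{f_r}(i+j)=r^i\sum_j\overline{\widehat{\phi_r}(j)}\hat f(i+j).
\]
It extends to $H^2$ by Taylor approximation. Clearly $w^{[r]}\to w$ almost everywhere. Moreover $0\le-\log w^{[r]}\le\log2-\log|a_r|^2$, and the last function converges in $L^1$. Hence $\log w^{[r]}\to\log w$ in $L^1$, and so $a^{[r]}\to a$ locally uniformly.
\end{proof}

The next lemma is hypothesis (c). As in the two-weight theory of the Hilbert transform, we test away from an arc and then fill the hole.

\begin{lemma}\label{L:A2}
We have $w(I)\Psi(\lambda_I)\lesssim1$ for all arcs $I$.
\end{lemma}

\begin{proof}
For a large constant $R=R(n)$, let $F_J$ be the set of $\z$ with $|z_i-\zeta_J|\ge R|J|$ for all $i$. Let $f=P_+(1_Jw^{[r]})$. By Lemma \ref{L:dil} and \eqref{eq:cauchy}, $\EE(f_r)\lesssim w^{[r]}(J)$. Since $f_r=\int_Jc_{r\zeta}\,w^{[r]}(\zeta)\,dm(\zeta)$, formula \eqref{eq:cz} shows that, for $\z\in F_J$,
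\[
\lim_{r\to1}|f_r[\z]|=\Bigl|\int_J\frac{\zeta\,w(\zeta)\,dm(\zeta)}{\prod_i(\zeta-z_i)}\Bigr|\ge\frac{w(J)}{2\prod_i|\zeta_J-z_i|}.
\]
Indeed, if $R$ is large, the ratio of $\zeta/\prod_i(\zeta-z_i)$ to its value at $\zeta_J$ is within $1/2$ of $1$ on $J$. By Fatou's lemma,
\begin{equation}\label{eq:hole}
w(J)\int_{F_J}\frac{d\tau(\z)}{\prod_i|\zeta_J-z_i|^2}\lesssim1 .
\end{equation}

Fix $I$ and $\z$. The maximal $J\in\DD(I)$ with $\z\in F_J$ cover $I$ up to a finite set. For such a $J$, \eqref{eq:geo} gives $|\zeta_J-z_i|\lesssim|1-\bar\lambda_Iz_i|$ for all $i$. If $J\ne I$, maximality also gives an $i$ with $|\zeta_J-z_i|\lesssim|J|\le\frac{|J|}{|I|}|1-\bar\lambda_Iz_i|$. Consequently,
\[
\frac{w(I)}{\prod_i|1-\bar\lambda_Iz_i|^2}\lesssim\sum_{J\in\DD(I)}\frac{|J|^2}{|I|^2}\,\frac{w(J)\,1_{F_J}(\z)}{\prod_i|\zeta_J-z_i|^2}.
\]
Integrate against $\tau$, and use \eqref{eq:hole} and $\sum_{J\in\DD(I)}|J|^2=2|I|^2$.
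\end{proof}

We turn to hypothesis (a). If it failed, suitable rescalings of $\tau$ would concentrate on finitely many points. This would make nearby Cauchy kernels almost linearly dependent, which cannot happen in $\HH(b)$.

\begin{lemma}\label{L:cor}
There is $\delta>0$ such that $U$ is bounded on $\{|b|<\delta\}$.
\end{lemma}

\begin{proof}
Otherwise there are $\omega_j\in\D$ with $b(\omega_j)\to0$ and $U(\omega_j)\to\infty$. In particular $|\omega_j|\to1$. Put $N=\sum_{k=0}^nn^{k+1}$ and fix distinct numbers $t_0=0,t_1,\dots,t_N$ in $[0,1/2]$. Since $N\ge n$, the formula $\|P\|=\max_l|P(t_l)|$ defines a norm on the polynomials of degree at most $n$. Set
\[
s_j=1/\bar\omega_j,\qquad\ell_j=|s_j|-1,\qquad s_{j,l}=s_j+\ell_jt_l,\qquad\omega_{j,l}=1/\bar s_{j,l}.
\]
Then $1-|\omega_{j,l}|\asymp\ell_j$, and $|\omega_{j,l}-\omega_{j,l'}|\asymp\ell_j$ for $l\ne l'$. Define $\Theta_j\colon\ZZ_n\to\ZZ_n$ by $\Theta_j(\z)=\mathbf u$, where $u_i=\ell_j/(z_i-s_j)$. By \eqref{eq:cz},
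\begin{equation}\label{eq:resc}
\frac{s_j}{s_{j,l}}\,c_{\omega_{j,l}}[\z]=\frac{c_{\omega_j}[\z]}{\prod_i(1-t_lu_i)} .
\end{equation}
In particular $|c_{\omega_{j,l}}[\z]|\asymp|c_{\omega_j}[\z]|$. Consider the probability measures
\[
d\pi_j(\z)=|c_{\omega_j}[\z]|^2\,d\tau(\z)/\EE(c_{\omega_j}).
\]

\textit{Step 1: testing on reproducing kernels.} For each $j$ choose $r=r_j$ so close to $1$ that $1-|\omega_{j,l}|/r\ge(1-|\omega_{j,l}|)/2$ for all $l$ and $|b^{[r]}(\omega_j/r)|\le|b(\omega_j)|+1/j$. Put
\[
\beta_j(z)=b^{[r]}(rz),\qquad\gamma_{j,l}=\overline{b^{[r]}(\omega_{j,l}/r)} .
\]
Then $|\beta_j|\le1$ on $\cD$ and $\gamma_{j,0}\to0$. Lemma \ref{L:dil}, applied to the reproducing kernel of $\HH(b^{[r]})$ at $\omega_{j,l}/r$, gives
\begin{equation}\label{eq:test}
\EE\bigl((1-\gamma_{j,l}\beta_j)c_{\omega_{j,l}}\bigr)\lesssim1/\ell_j\asymp\EE(c_{\omega_j})/U(\omega_j).
\end{equation}
For $\z=(z_0,\dots,z_k)$, let $H$ be the polynomial of degree at most $k$ that interpolates $\beta_j$ at these nodes, with multiplicities. If $s=1/\bar\lambda$, then $(H-H(s))c_\lambda$ is a polynomial of degree less than $k$. Hence $(\beta_jc_\lambda)[\z]=(Hc_\lambda)[\z]=H(s)c_\lambda[\z]$. Put $P_{j,\z}(t)=H(s_j+\ell_jt)$. Then \eqref{eq:test} gives
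\[
\int\sum_{l=0}^N|1-\gamma_{j,l}P_{j,\z}(t_l)|^2\,d\pi_j(\z)\lesssim\frac1{U(\omega_j)}\longrightarrow0 .
\]
So, for large $j$, there are numbers $\epsilon_j\le1/2$ and sets $G_j$ with $\epsilon_j\to0$, $\pi_j(G_j)\to1$ and
\begin{equation}\label{eq:G}
|1-\gamma_{j,l}P_{j,\z}(t_l)|\le\epsilon_j,\qquad\z\in G_j,\ 0\le l\le N .
\end{equation}

\textit{Step 2: the limit measure has finite support.} Let $P_j$ be the polynomial $P_{j,\z}$ for one fixed point of $G_j$. By \eqref{eq:G}, $1/|\gamma_{j,l}|\le2\|P_j\|$ for all $l$. Hence $\|P_j\|\to\infty$ and
\[
\|P_{j,\z}-P_j\|\le4\epsilon_j\|P_j\|,\qquad\z\in G_j.
\]
If $\mathbf u=\Theta_j(\z)$, then $P_{j,\z}(1/u_i)=\beta_j(z_i)$ has modulus at most $1$. Thus the polynomials $q_j(u)=u^nP_j(1/u)/\|P_j\|$ satisfy
\[
|q_j(u_i)|\lesssim\epsilon_j+1/\|P_j\|\qquad\text{for all }\mathbf u\in\Theta_j(G_j)\text{ and all }i .
\]
Pass to a subsequence along which $q_j$ converges to a polynomial $q\not\equiv0$ of degree at most $n$, and the image of $\pi_j$ under $\Theta_j$ converges weakly to a probability measure $\pi$ on the compact space $\ZZ_n$. Then $\int\sum_i|q(u_i)|\,d\pi=0$. So $\pi$ is carried by tuples of zeros of $q$, and there are at most $N$ such tuples.

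\textit{Step 3: the contradiction.} Since $\dim L^2(\pi)\le N$, there are $\alpha_0,\dots,\alpha_N$, not all zero, with $\sum_l\alpha_l\prod_i(1-t_lu_i)^{-1}=0$ for $\pi$-almost every $\mathbf u$. By \eqref{eq:resc} and weak convergence, the functions
\[
f_j=\sum_l\alpha_l\frac{s_j}{s_{j,l}}\,c_{\omega_{j,l}}
\]
satisfy $\EE(f_j)/\EE(c_{\omega_j})\to0$. Fix $l$ with $\alpha_l\ne0$, and let $B_j$ be the Blaschke product with zeros $\omega_{j,l'}$, $l'\ne l$. Then $|B_j(\omega_{j,l})|\gtrsim1$, so
\[
\|f_j\|_b\ge\|T_{\bar B_j}f_j\|_b\gtrsim\|c_{\omega_{j,l}}\|_b\asymp\|c_{\omega_j}\|_b .
\]
This contradicts $\EE\asymp\|\cdot\|_b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
By Lemmas \ref{L:A2}, \ref{L:cor} and \ref{L:crit}, $(b,a)$ is a Corona pair, $w\in A_\infty$, and
\begin{equation}\label{eq:Psiw}
\Psi(\lambda_J)\asymp\frac1{|J|\,|a(\lambda_J)|^2}\asymp\frac1{w(J)} .
\end{equation}
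We deduce \eqref{eq:Wn} from \eqref{eq:Psiw}. Adding nodes equal to $0$ does not change $\Psi$, so we may assume that $\tau$ lives on $\cD{}^{n+1}$. Put
\[
\rho(\z)=1-|z_0|+\max_i|z_i-z_0| .
\]
Let $K\ge2$ be a constant to be chosen. Choose $R=R(K)$ so that, for every arc $J$, the hyperbolic disk $\Delta(\lambda_J,R)$ contains all $\lambda$ with $1-|\lambda|\ge|J|/K$ and $|\lambda-\zeta_J|\le5K|J|$. Call $J$ \emph{flat} if $\bigl|\log|a/a(\lambda_J)|\bigr|\le1$ on this disk.

\textit{Step 1: flat arcs do not see small tuples.} We claim that, if $K$ is large enough, every flat $J$ satisfies
\begin{equation}\label{eq:flat}
\Psi(\lambda_J)\le2\int_{\{\rho(\z)>|J|/K\}}\frac{d\tau(\z)}{\prod_i|1-\bar\lambda_Jz_i|^2}.
\end{equation}
In this step the implied constants do not depend on $K$. Put $\ell=|J|$, and let $\nu$ be the image under $\z\mapsto z_0$ of the restriction of $\tau$ to $\{\rho\le\ell/K\}$. It lives on $\{1-|z|\le\ell/K\}$. If $\rho(\z)\le\ell/K\le1-|\lambda|$, then $|1-\bar\lambda z_i|\asymp|1-\bar\lambda z_0|$ for all $i$. So, for such $\lambda$, the contribution of these tuples to $\Psi(\lambda)$ is comparable to
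\[
\Phi(\lambda)=\int|1-\bar\lambda z|^{-2n-2}\,d\nu(z).
\]
It suffices to prove that $\Phi(\lambda_J)\lesssim\Psi(\lambda_J)/K$.

Consider first the points $z$ with $|z-\zeta_J|\ge2K\ell$. If there are any, then $K\ell\le1$, and we let $J'$ be the arc of length $K\ell$ concentric with $J$. By \eqref{eq:geo}, \eqref{eq:Psiw} and flatness, these points contribute to $\Phi(\lambda_J)$ at most a constant times
\[
\Phi(\lambda_{J'})\lesssim\Psi(\lambda_{J'})\asymp\Psi(\lambda_J)/K.
\]
Cover the rest of the support of $\nu$ by boxes $S(L)$ that meet it, where $|L|=\ell/K$ and each point of $\T$ lies in at most two of the arcs $L$. Then $\lambda_L\in\Delta(\lambda_J,R)$, so
\[
\nu(S(L))\lesssim|L|^{2n+2}\Psi(\lambda_L)\asymp|L|^{2n+1}|a(\lambda_J)|^{-2}.
\]
These boxes therefore contribute at most a constant times
\[
\frac{(\ell/K)^{2n}}{|a(\lambda_J)|^2}\int_\T\frac{dm(\xi)}{|1-\bar\lambda_J\xi|^{2n+2}}\asymp\frac{K^{-2n}}{\ell\,|a(\lambda_J)|^2}\asymp K^{-2n}\Psi(\lambda_J).
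\]
This proves \eqref{eq:flat}, and we now fix $K$.

\textit{Step 2: the sum over flat arcs.} Fix $I$, and let $x_J$ be as in \eqref{eq:x}. By \eqref{eq:geo}, $\max_i|1-\bar\lambda_Jz_i|\gtrsim\rho(\z)$. So one of the numbers $x_J(z_i)$ is $\lesssim|J|/|I|+|J|/\rho(\z)$. They are all bounded, and there are at least two of them. Hence \eqref{eq:x} gives
\[
\sum_{J\in\DD_j(I)}\prod_ix_J(z_i)^2\lesssim\Bigl(2^{-j}+\frac{2^{-j}|I|}{\rho(\z)}\Bigr)^2\sum_i\sum_{J\in\DD_j(I)}x_J(z_i)^2\lesssim\Bigl(2^{-j}+\frac{2^{-j}|I|}{\rho(\z)}\Bigr)^2 .
\]
The sum of the right side over all $j\ge0$ with $2^{-j}|I|<K\rho(\z)$ is bounded. By \eqref{eq:flat},
\begin{equation}\label{eq:sumflat}
\sum_{J\in\DD(I)\text{ flat}}|J|^{2n+2}\Psi(\lambda_J)\lesssim\int\frac{|I|^{2n+2}\,d\tau(\z)}{\prod_i|1-\bar\lambda_Iz_i|^2}=|I|^{2n+2}\Psi(\lambda_I).
\end{equation}

\textit{Step 3: every arc contains a flat arc of comparable length.} Since $F=\log a\in BMOA$, the measure $|F'|^2(1-|z|)\,dA$ is a Carleson measure. If $L$ is not flat, then $(1-|z|)|F'(z)|\gtrsim1$ at some point of $\Delta(\lambda_L,R)$, and subharmonicity gives
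\[
|L|\lesssim\int_{\Delta(\lambda_L,R+1)}|F'|^2(1-|z|)\,dA .
\]
For $L\in\DD(J)$ these disks have bounded overlap and lie within $O(|J|)$ of $\zeta_J$. So there is an integer $M$, independent of $J$, such that the non-flat arcs in $\DD(J)$ have total length at most $M|J|$. The arcs of $\DD_0(J),\dots,\DD_M(J)$ have total length $(M+1)|J|$, so one of them, $J^*$, is flat.

We have $|J|^{2n+2}/w(J)\lesssim|J^*|^{2n+2}/w(J^*)$. As $J$ runs over $\DD(I)$, each flat arc occurs as $J^*$ at most $M+1$ times. Now \eqref{eq:Wn} follows from \eqref{eq:sumflat} and \eqref{eq:Psiw}.
\end{proof}

\section{Proof of Theorem \ref{T:3}}\label{S:3}

The space $\HD(\mu)$ has squared norm $\|f\|_2^2+\int D_z(f)\,d\mu(z)$, where $D_z(f)=\int_\T|f[z,\xi]|^2dm(\xi)$ is the local Dirichlet integral. With absolute constants,
\[
D_z(f)\asymp\int_\D|f'(\lambda)|^2\frac{1-|\lambda|^2}{|1-\bar\lambda z|^2}\,dA(\lambda).
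\]
For $z\in\T$ this is \cite[Proposition 2.2]{RS91}, and for $z\in\D$ it is the Littlewood--Paley formula after a M\"obius change of variable. Write $V=V_\mu$. Since $V\ge\mu(\cD)/4$ on $\cD$, we get
\begin{equation}\label{eq:Dmu}
\HD(\mu)=\Bigl\{f\text{ analytic on }\D:\int_\D|f'(\lambda)|^2(1-|\lambda|^2)V(\lambda)\,dA(\lambda)<\infty\Bigr\}.
\end{equation}
By \eqref{eq:geo}, $V(\lambda_J)\gtrsim V(\lambda_I)$ for $J\subseteq I$, and $V\gtrsim V(\lambda_I)$ on $I$.

\begin{lemma}\label{L:log}
Condition \eqref{eq:pack} is equivalent to
\begin{equation}\label{eq:log}
\av{\log V}_I\le\log V(\lambda_I)+C\qquad\text{for every arc }I.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\T$ and $t>0$ put $W(\xi,t)=\int(t+|\xi-z|)^{-2}d\mu(z)$. This increases to $V(\xi)$ as $t$ decreases to $0$, so
\[
\log\frac{V(\xi)}{W(\xi,|I|)}=\int_0^{|I|}\frac2{W(\xi,t)}\int\frac{d\mu(z)}{(t+|\xi-z|)^3}\,dt .
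\]
Integrate over $I$, and split $I\times(0,|I|]$ into the sets $J\times(|J|/2,|J|]$, $J\in\DD(I)$. By \eqref{eq:geo}, condition \eqref{eq:log} is equivalent to
\[
\Sigma(I):=\sum_{J\in\DD(I)}\frac{|J|^2}{V(\lambda_J)}\int\frac{d\mu(z)}{|1-\bar\lambda_Jz|^3}\lesssim|I| .
\]
Restricting each integral to $S(J)$, we see that this implies \eqref{eq:pack}.

Conversely, assume \eqref{eq:pack}. Let $L^\pm$ be the two rotations of an arc $L$ by its own length, and let $S^*(L)=S(L^-)\cup S(L)\cup S(L^+)$. Fix $J\in\DD(I)$. If $z\notin S^*(I)$, then $|1-\bar\lambda_Jz|\asymp|1-\bar\lambda_Iz|$. Otherwise, the smallest $L\in\DD(I)$ with $J\subseteq L$ and $z\in S^*(L)$ satisfies $|1-\bar\lambda_Jz|\gtrsim|L|$. Hence
\[
\int\frac{d\mu(z)}{|1-\bar\lambda_Jz|^3}\lesssim\frac{V(\lambda_I)}{|I|}+\sum_{L\in\DD(I),\ L\supseteq J}\frac{\mu(S^*(L))}{|L|^3}.
\]
Using $V(\lambda_J)\gtrsim V(\lambda_L)$ and $\sum_{J\in\DD(L)}|J|^2=2|L|^2$, we obtain
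\[
\Sigma(I)\lesssim|I|+\sum_{L\in\DD(I)}\frac{\mu(S^*(L))}{|L|\,V(\lambda_L)} .
\]
Since $V(\lambda_{L^\pm})\asymp V(\lambda_L)$, the last sum is $\lesssim|I|$, by \eqref{eq:pack} for $I^-$, $I$ and $I^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
Suppose that $\HD(\mu)=\HH(b)$. Then $b$ is non-extreme, and the norms are equivalent by the closed graph theorem. By \eqref{eq:Dmu} and Theorem \ref{T:1}, $(b,a)$ is a Corona pair and $w\in A_\infty$. Comparing the two norms of $c_\lambda$, as in \cite{CR13}, we get
\[
V(\lambda)\asymp1+|\lambda|^2V(\lambda)\asymp U(\lambda)\asymp|a(\lambda)|^{-2}.
\]
Since $W(\xi,t)\asymp V((1-t)\xi)$, letting $t\to0$ gives $V\asymp1/w$ almost everywhere on $\T$. Now Lemma \ref{L:bloch} gives \eqref{eq:log}, and hence \eqref{eq:pack}.

Conversely, assume \eqref{eq:pack}. By \eqref{eq:log}, $\log V\in L^1(m)$. Let $(b,a)$ be any Corona pair with $w\asymp1/V$. Such pairs exist: the outer function with $|b|^2=V/(1+V)$ on $\T$ is bounded away from zero. By \eqref{eq:log},
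\[
\av w_I\lesssim1/V(\lambda_I)\lesssim\exp\av{\log w}_I\le\av w_I .
\]
So $w\in A_\infty$, and $|a|^{-2}\asymp V$ on $\D$ by Lemma \ref{L:bloch}. By \eqref{eq:x},
\[
\sum_{J\in\DD_j(I)}\frac{|J|^4}{w(J)}\asymp2^{-j}|I|\sum_{J\in\DD_j(I)}|J|^2V(\lambda_J)\lesssim2^{-j}|I|^3V(\lambda_I)\asymp2^{-j}\frac{|I|^4}{w(I)} .
\]
Thus $w\in\W_1$, and Theorem \ref{T:1} together with \eqref{eq:Dmu} gives $\HH(b)=\HD(\mu)$.
\end{proof}

\begin{remark}
This reproves the main theorems of \cite{BDL26,Luo26} without the Corona theorem. The necessity of \eqref{eq:BDL} was obtained above. Conversely, \eqref{eq:BDL} makes $\log a$ a Bloch function and gives $w\asymp1/V$, so \eqref{eq:log} follows from Lemma \ref{L:bloch}.
\end{remark}

\begin{remark}\label{R:IN}
A measure $\mu$ on $\T$ is the Clark measure of a self-map $u$ of $\D$, and then $|1-u(z)|^2V_\mu(z)=(1-|u(z)|^2)/(1-|z|^2)$. So \eqref{eq:BDL} asks that this quotient be comparable to the modulus of an outer function. Conditions of this kind were studied by Ivrii and Nicolau \cite{IN24}, who characterized the maps that almost preserve hyperbolic area through their angular derivatives, critical points and Clark measures. The intermediate condition \eqref{eq:log} should be compared with their work, and we claim no novelty for it.
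\end{remark}

\section{Further results}\label{S:further}

\begin{proof}[Proof of Corollary \ref{C:Ainf}]
By Theorem \ref{T:1}, it suffices to show that $A_p\subseteq\W_n$ for $p=2n+2$. Let $w\in A_p$ and $w_*=w^{-1/(p-1)}$. Then $|J|^p/w(J)\asymp w_*(J)^{p-1}$ for every arc $J$. The weight $w_*$ is doubling, so there is $\theta<1$ with $w_*(J)\le\theta^jw_*(I)$ for $J\in\DD_j(I)$. Hence
\[
\sum_{J\in\DD(I)}w_*(J)^{p-1}\le w_*(I)^{p-1}\sum_{j\ge0}\theta^{j(p-2)},
\]
which gives \eqref{eq:Wn}.
\end{proof}

\begin{remark}
Let $(b,a)$ be a Corona pair with $w(\zeta)\asymp|1-\zeta|^\alpha$, $\alpha\ge0$. Then $\HH(b)$ is a Dirichlet space of order $n$ exactly when $\alpha<2n+1$. Indeed, in that range $w\in A_{2n+2}$, and otherwise the arcs with endpoint $1$ make \eqref{eq:Wn} diverge. So the classes $\W_n$ are all different.

For $2<\alpha<3$ we obtain Dirichlet spaces of order one that are not of the form $\HD(\mu)$, because $|a(r)|^{-2}\asymp(1-r)^{-\alpha}$ while $V_\mu(r)\lesssim(1-r)^{-2}$. If instead $w(\zeta)\asymp\exp(-|1-\zeta|^{-1/2})$, then $w$ is not doubling, and $\HH(b)$ has no norm of the form \eqref{eq:tau}, of any order.
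\end{remark}

We now treat a prescribed weight. Put $d\nu_0=(1-|z|^2)^{2n-1}dA$, and let $\mathcal A^2_{2n-1}$ be the Bergman space of analytic functions in $L^2(\nu_0)$. A measure on $\D$ is \emph{sampling} for this space if its $L^2$ norm is an equivalent norm there. Sampling measures for Bergman spaces were characterized by Luecking \cite{Lu00}.

\begin{corollary}\label{C:nu}
Let $b\in H^\infty_1$, $n\ge1$, and let $\nu$ be a finite positive Borel measure on $\D$. Then $\HH(b)=\HD^n_\nu$ if and only if $b$ is non-extreme, $(b,a)$ is a Corona pair, $1-|b|^2\in\W_n$, and $|a|^2(\nu+\nu_0)$ is sampling for $\mathcal A^2_{2n-1}$.
\end{corollary}

\begin{proof}
The space $\HD^n_\nu$ consists of the analytic $f$ with $f^{(n)}\in L^2(\nu+\nu_0)$. By Theorem \ref{T:1} we may assume the first three conditions. Then $\HH(b)=\HD^n_\nu$ means that the analytic functions in $L^2(\nu+\nu_0)$ are exactly those of $a\mathcal A^2_{2n-1}$. This implies the sampling property, by the closed graph theorem.

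Conversely, assume the sampling property. Then $a\mathcal A^2_{2n-1}\subseteq L^2(\nu+\nu_0)$. Let $h\in L^2(\nu+\nu_0)$ be analytic, and let $g_\epsilon$ be outer with boundary modulus $\max\{|a|,\epsilon\}$. Then $h/g_\epsilon\in\mathcal A^2_{2n-1}$ and $|a|\le|g_\epsilon|$ on $\D$, so
\[
\int|h/g_\epsilon|^2\,d\nu_0\lesssim\int|h|^2\,|a/g_\epsilon|^2\,d(\nu+\nu_0)\le\int|h|^2\,d(\nu+\nu_0).
\]
Letting $\epsilon\to0$, we get $h/a\in\mathcal A^2_{2n-1}$ by Fatou's lemma.
\end{proof}

\section{Porous sets and atomic measures}\label{S:ex}

A closed set $E\subseteq\T$ is \emph{porous} if there is $N$ such that, for every arc $I$, some arc of $\DD_N(I)$ is disjoint from $E$. The support of an Ahlfors--David regular measure of dimension less than $1$ is porous, so the next result covers the measures of \cite[Section 6]{BDL26}.

\begin{corollary}
Let $E\subseteq\T$ be closed and non-empty. Then $\HD(\mu)$ is a de Branges--Rovnyak space for every non-zero finite positive measure $\mu$ on $E$ if and only if $E$ is porous.
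\end{corollary}

\begin{proof}
Since $V_\mu(\lambda_J)\gtrsim\mu(S(J))/|J|^2$, each term in \eqref{eq:pack} is $O(|J|)$, and it vanishes unless $J$ meets $E$. If $E$ is porous and $k\ge jN$, the arcs of $\DD_k(I)$ that meet $E$ have total length at most $(1-2^{-N})^j|I|$. This gives \eqref{eq:pack}.

If $E$ is not porous, choose for each $j\ge1$ an arc $I_j$ such that all $4^j$ arcs of $\DD_{2j}(I_j)$ meet $E$. Put a mass $8^{-j}$ at one point of $E$ in each of them. Summing over $j$ gives a probability measure $\mu$. On $I_j$ we have $V_\mu\gtrsim2^j|I_j|^{-2}\ge2^jV_\mu(\lambda_{I_j})$, so \eqref{eq:log} fails.
\end{proof}

For an individual measure there is no restriction on the support.

\begin{corollary}
Let $\mu=\sum_js_j^2\delta_{\zeta_j}$ be a finite measure, with $s_j>0$ and distinct $\zeta_j\in\T$. If
\begin{equation}\label{eq:atoms}
\sum_{\zeta_j\in I}\min\{s_j,|I|\}\lesssim|I|\qquad\text{for every arc }I,
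\end{equation}
then $\HD(\mu)$ is a de Branges--Rovnyak space. Every non-empty closed subset of $\T$, including $\T$ itself, is the support of such a measure.
\end{corollary}

\begin{proof}
If $\zeta_j\in J$, then $V_\mu(\lambda_J)\gtrsim1+s_j^2/|J|^2$. So an atom $\zeta_j\in I$ contributes to \eqref{eq:pack} at most a constant times
\[
\sum_{J\in\DD(I),\ J\ni\zeta_j}\frac{s_j^2\,|J|}{|J|^2+s_j^2}\lesssim\min\{s_j,|I|\}.
\]
For the last assertion, let $(\zeta_j)$ be dense in the given set, and put $s_1=1$ and $s_j=2^{-j}\min_{i<j}|\zeta_i-\zeta_j|$. Every atom in $I$, except the one of least index, has $s_j\lesssim2^{-j}|I|$. This gives \eqref{eq:atoms}.
\end{proof}

The hypothesis $\sup_k\sum_{j\ne k}s_j/|\zeta_j-\zeta_k|<\infty$ of \cite[Theorem 7.1]{BDL26} implies \eqref{eq:atoms}. Finally, Costara and Ransford \cite{CR13} showed that a measure on $\T$ with $\HD(\mu)=\HH(b)$ must be singular. More is true.

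\begin{corollary}
If $\mu\ne0$ is a measure on $\T$ and $\HD(\mu)$ is a de Branges--Rovnyak space, then $\mu$ is carried by a set of Hausdorff dimension less than $1$.
\end{corollary}

\begin{proof}
We have seen that $1/V_\mu\in A_\infty$, so $V_\mu^{2\epsilon}\in L^1(m)$ for some $\epsilon\in(0,1)$. If $J\in\DD_k(\T)$ and $\mu(J)\ge|J|^{3/2}$, then $V_\mu\gtrsim2^{k/2}$ on $J$. So there are $O(2^{k(1-\epsilon)})$ such arcs. The other arcs of $\DD_k(\T)$ have total mass at most $2^{-k/2}$. By the Borel--Cantelli lemma, $\mu$-almost every point lies in an arc of the first kind for all large $k$. The set of these points has dimension at most $1-\epsilon$.
\end{proof}

\end{document}
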